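\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Prob}{{\mathbb P}}
\newcommand{\Ak}{{\mathcal A}}
\newcommand{\Hk}{{\mathcal H}}
\newcommand{\FrA}{{\mathfrak A}}
\newcommand{\Xx}{{\mathfrak X}}
\newcommand{\Cc}{{\mathscr M}}
\newcommand{\Sf}{{\sf S}}
\newcommand{\ba}{{\bf a}}
\newcommand{\bq}{{\bf q}}
\newcommand{\om}{\omega}
\newcommand{\omb}{{\boldsymbol\omega}}
\newcommand{\lam}{\lambda}
\newcommand{\gam}{\gamma}
\newcommand{\sig}{\sigma}
\newcommand{\wt}{\widetilde}
\newcommand{\ud}{\underline{d}}
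\DeclareMathOperator{\gr}{gr}

\begin{document}

\title[The dimension formula for the spectral cocycle]{A short proof of the local dimension formula for the spectral cocycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bufetov and Solomyak expressed the lower local dimension of spectral measures, for translation flows and for suspensions over $S$-adic systems, through a Lyapunov exponent of the spectral cocycle. We give a short proof of their formula, based on one telescoping estimate applied twice. The proof needs neither recognizability nor bounds on the measures of Rokhlin towers.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the local behaviour of spectral measures of substitution systems and translation flows. Bufetov and Solomyak \cite{BS} attached to these systems a complex matrix cocycle, the \emph{spectral cocycle}. They proved that for a cylindrical function $f$ and every frequency $\om$,
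\begin{equation}\label{formula}
\min\{\ud(\sig_f,\om),\,2\}=2-\frac{2\max\{\chi,0\}}{\lam}\,.
\end{equation}
Here $\ud(\sig_f,\om)$ is the lower local dimension of the spectral measure, $\chi$ is a pointwise upper Lyapunov exponent of the spectral cocycle, and $\lam$ is the growth rate of the substitution matrices. We give a simpler proof of \eqref{formula} in its full generality: Theorems~\ref{th-flow} and~\ref{th-adic} below cover Theorems 3.6, 3.10, 4.3 and 4.6 of \cite{BS}.

The idea is geometric. The twisted ergodic integral of $f$ traces a curve in the complex plane. The arcs that correspond to substitution words of a given level have finitely many shapes, and the cocycle computes their chords. We show that both sides of \eqref{formula} measure the growth of the \emph{diameters} of these arcs. To bound a diameter, we assign a marked point to every arc and add up the distances between the marks of nested arcs. If the mark is the initial point, these distances are controlled by the cocycle. If the mark is the centre of mass, they are controlled by the spectral measure. The second choice is borrowed from the theory of mean oscillation of Campanato \cite{Camp} and Meyers \cite{Mey}, and it replaces the harder half of the original proof.

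\section{Background}

\subsection{$S$-adic systems}
Let $\Ak=\{1,\ldots,m\}$, where $m\ge2$. A substitution $\zeta$ sends each letter to a non-empty word, and acts on words and sequences by concatenation. The entry $\Sf_\zeta(a,b)$ of its matrix counts the letters $a$ in $\zeta(b)$. Let $\FrA$ be the set of substitutions whose matrices have no zero row. They have no zero column either, since the words $\zeta(b)$ are non-empty. For $\ba=(\zeta_n)_{n\ge1}\in\FrA^\N$ put
$$
\zeta^{[n]}=\zeta_1\circ\cdots\circ\zeta_n,\qquad
\Sf_n=\Sf_{\zeta_n},\qquad
\Sf^{[n]}=\Sf_1\cdots\Sf_n,\qquad
\ba^{(\ell)}=(\zeta_{\ell+n})_{n\ge1},
$$
with $\zeta^{[0]}$ and $\Sf^{[0]}$ equal to the identity. We use the matrix norm $\|\Sf_\zeta\|=\max_b|\zeta(b)|$. A finite block of substitutions is called \emph{positive} if the product of its matrices has only positive entries.

The space $X_\ba$ consists of those $x\in\Ak^\Z$ each finite subword of which occurs in some $\zeta^{[n]}(b)$. It carries the left shift $T$. If a positive block occurs in $\ba$ infinitely often, as will always be the case here, then $(X_\ba,T)$ is uniquely ergodic \cite[Theorem 5.7]{BD}.

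\subsection{Suspension flows and cylindrical functions}
Given a vector $\vec s\in\R^m$ with positive entries, let $h_t$ be the suspension flow over $(X_\ba,T)$ on the space
$$
\Xx_\ba^{\vec s}=\{(x,t):\ x\in X_\ba,\ 0\le t\le s_{x_0}\}\big/\,(x,s_{x_0})\sim(Tx,0).
$$
Its unique invariant probability measure is denoted by $\wt\mu$. Put $\vec s^{\,(n)}=(\Sf^{[n]})^t\vec s$, so that $s_b^{(n)}$ is the time the flow takes to run through the word $\zeta^{[n]}(b)$.

A bounded Borel function $f$ on $\Xx_\ba^{\vec s}$ is \emph{cylindrical of level $\ell\ge0$}, with profiles $(\psi_a)_{a\in\Ak}$, if
\begin{equation}\label{cyl}
f\bigl(h_t(\zeta^{[\ell]}(x),0)\bigr)=\psi_{x_0}(t)\qquad\text{for }x\in X_{\ba^{(\ell)}},\ \ 0\le t<s^{(\ell)}_{x_0}.
\end{equation}
For $\ell=0$ this says that $f(x,t)=\psi_{x_0}(t)$. The Lip-cylindrical functions of \cite{BS} are of this form, with Lipschitz profiles. We write
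$\widehat\psi_a(\om)=\int_0^{s_a^{(\ell)}}e^{-2\pi i\om t}\psi_a(t)\,dt$.

The spectral measure $\sig_f$ and its lower local dimension are given by
$$
\int_\R e^{2\pi i\tau t}\,d\sig_f(\tau)=\langle f\circ h_t,f\rangle,\qquad
\ud(\sig_f,\om)=\liminf_{r\to0}\frac{\log\sig_f(B_r(\om))}{\log r}\in[0,\infty].
$$

\subsection{Symbolic representation of translation flows}\label{sec-coding}
Let $\Hk$ be a connected component of a stratum of Abelian differentials. Let $\nu$ be an ergodic invariant probability measure for the Teichm\"uller flow on $\Hk$. The theorem for translation flows is formulated in terms of the symbolic model that comes from Rauzy--Veech induction; see Veech \cite{Veech}, Zorich \cite{Zorich} and Bufetov \cite[Section 4.3]{Buf}.

In the language of substitutions \cite[Section 2.5]{BS}, the model consists of a shift-invariant probability measure $\Prob_+$ on $\FrA^\N$ and a map $(M,\omb)\mapsto(\ba,\vec s)$ defined $\nu$-almost everywhere. Under this map, $\Prob_+$-null sets of sequences pull back to $\nu$-null sets of surfaces, and the vertical flow on $(M,\omb)$ is measurably isomorphic to $(\Xx_\ba^{\vec s},h_t,\wt\mu)$. We use the same three standard properties of the model as \cite{BS}:
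\begin{itemize}
\item[{\bf (C1)}] $\Prob_+$ is ergodic;
\item[{\bf (C2)}] $\log\|\Sf_{\zeta_1}\|$ is $\Prob_+$-integrable;
\item[{\bf (C3)}] the cylinder of some positive block $\bq$ has positive measure.
\end{itemize}
By the Furstenberg--Kesten theorem \cite{FK}, the sequence $\frac1n\log\|\Sf^{[n]}\|$ converges almost surely to a finite constant $\lam$. This is the top exponent of the Rauzy--Veech cocycle.

\section{Statement of main results}

\subsection{Definition of the spectral cocycle}
We recall the construction of \cite{BS}.

\begin{defi}
For a substitution $\zeta$ and $\xi\in\T^m=\R^m/\Z^m$, the matrix $\Cc_\zeta(\xi)$ acts on $\vec z\in\C^m$ by
\begin{equation}\label{matrix}
\bigl(\Cc_\zeta(\xi)\vec z\,\bigr)_b=\sum_{j=1}^k e^{-2\pi i(\xi_{u_1}+\cdots+\xi_{u_{j-1}})}\,z_{u_j},\qquad\text{where }\zeta(b)=u_1\ldots u_k .
\end{equation}
The \emph{spectral cocycle} along $\ba$ is the product
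$$
\Cc_\ba(\xi,n)=\Cc_{\zeta_n}\bigl((\Sf^{[n-1]})^t\xi\bigr)\cdots\Cc_{\zeta_2}(\Sf_1^t\xi)\,\Cc_{\zeta_1}(\xi).
$$
Its pointwise upper Lyapunov exponents are
$$
\chi^+_{\ba,\xi,\vec z}=\limsup_{n\to\infty}\frac1n\log\|\Cc_\ba(\xi,n)\vec z\,\|.
$$
\end{defi}

To a cylindrical function $f$ of level $\ell$ and a frequency $\om\in\R$ we associate the exponent
\begin{equation}\label{chi}
\chi=\chi^+_{\ba^{(\ell)},\xi,\vec z},\qquad\text{where}\quad
\xi=\om\vec s^{\,(\ell)}\ ({\rm mod}\ \Z^m),\quad
\vec z=\bigl(\widehat\psi_a(\om)\bigr)_{a\in\Ak}.
\end{equation}
Thus the cocycle is started at time $\ell$. The notation of \cite{BS} suppresses this shift of $\ba$, but the proofs there use it.

\subsection{Statement of results}
The result for translation flows is the following.

\begin{theorem}[Bufetov--Solomyak]\label{th-flow}
Let $\nu$ and $\lam$ be as in Section~\ref{sec-coding}. Then $\lam>0$, and for $\nu$-almost every $(M,\omb)$, with symbolic model $(\ba,\vec s)$, the following is true. For every cylindrical function $f$ of any level and every $\om\in\R$, with $\chi$ given by \eqref{chi},
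$$
\ud(\sig_f,\om)=2-\frac{2\chi}{\lam}\quad\text{if }\chi>0,
\qquad\qquad
\ud(\sig_f,\om)\ge2\quad\text{if }\chi\le0 .
$$
\end{theorem}

The two alternatives together are equivalent to \eqref{formula}.

\section{Suspensions over $S$-adic systems}

Theorem~\ref{th-flow} will follow from a statement about a single sequence $\ba\in\FrA^\N$, which has two hypotheses.
\begin{itemize}
\item[{\bf (A1$'$)}] Some positive block $\bq$ occurs in $\ba$ at positions $n_1<n_2<\cdots$ with $n_{k+1}/n_k\to1$.
\item[{\bf (A2)}] The limit $\lam=\lim_{n\to\infty}\frac1n\log\|\Sf^{[n]}\|$ exists, and $0<\lam<\infty$.
\end{itemize}

\begin{theorem}\label{th-adic}
Let $\ba\in\FrA^\N$ satisfy {\rm (A1$'$)} and {\rm (A2)}, and let $\vec s$ be a positive vector. Then \eqref{formula} holds for every cylindrical function $f$ of any level on $\Xx_\ba^{\vec s}$ and every $\om\in\R$, with $\chi$ given by \eqref{chi}.
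\end{theorem}

\begin{remark}
(i) In \cite{BS}, condition (A1$'$) has the equivalent form that, for each $\varepsilon>0$ and all large $n$, the block $\bq$ occurs between positions $(1-\varepsilon)n$ and $n$. That paper also assumes aperiodicity, recognizability, Lipschitz profiles and $\log\|\Sf_n\|=o(n)$. We shall not need these assumptions.

(ii) The inequality $\lam>0$ is tacit in \cite{BS}, and it is necessary. For any sequence with $\lam=0$, the choice $f\equiv1$, $\om=0$ gives $\chi=0$, while $\sig_f$ is a point mass at $0$.
\end{remark}

\subsection{Comparison with earlier work}
In \cite{BS} the two bounds on the dimension have different proofs. The lower bound uses the prefix-suffix decomposition. The upper bound is obtained by contradiction. One takes a subsequence on which the cocycle is large, and uses the estimates from the first half to show that the twisted integral stays large when its starting point is moved by a suitably tuned amount. The measure of the resulting set is then estimated through Kakutani--Rokhlin towers, which is where recognizability enters. We know of no other proof of the upper bound. The lower bound has been extended to tilings of $\R^d$ by Solomyak and Trevi\~no \cite{ST}, and the formula is applied to Salem substitutions in \cite{BMS}. See also the survey \cite{BS-survey} and the related twisted cocycle of Forni \cite{Forni}.

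Several ingredients below are old. The Fej\'er kernel is used as in Hof \cite{Hof} and \cite[Section 5]{BS}. The link between twisted integrals and matrix products in Lemma~\ref{lem-shape} is from \cite{BS14,BS}. Telescoping over initial points is a form of the Dumont--Thomas decomposition \cite{DT}, so our lower bound is in substance that of \cite{BS}. Telescoping over mean values is the device of \cite{Camp,Mey}. The new point is that one lemma then gives the upper bound as well. It does so directly, and the only input about frequencies is that every orbit meets every tile soon, a repetitivity property in the sense of \cite{LP}.

\medskip

Section~\ref{sec-spec} contains two elementary estimates for spectral measures. The theorems are proved in Section~\ref{sec-proof}.

\section{Spectral estimates}\label{sec-spec}

Fix a bounded Borel function $f$ and a frequency $\om$. The twisted ergodic integral along the orbit of $y$ is the plane curve
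$$
F_y(t)=\int_0^te^{-2\pi i\om u}f(h_uy)\,du,\qquad t\in\R .
$$
Let $V(R)$ be the norm of $y\mapsto F_y(R)$ in $L^2(\wt\mu)$. Since $|F_y(u+R)-F_y(u)|=|F_{h_uy}(R)|$ and $\wt\mu$ is invariant,
\begin{equation}\label{incr}
\int|F_y(t)-F_y(u)|\,d\wt\mu(y)\le V(|t-u|).
\end{equation}

\begin{lemma}\label{lem-spec}
{\rm (i)} For all $R>0$ we have $\sig_f(B_{1/(2R)}(\om))\le\pi^2V(R)^2/(4R^2)$.

{\rm (ii)} If $\gam=0$, or if $0<\gam<\min\{\ud(\sig_f,\om),2\}$, then there is a constant $C$ such that $V(R)\le CR^{1-\gam/2}$ for all $R>0$.
\end{lemma}

\begin{proof}
By the definition of $\sig_f$,
$$
V(R)^2=\int_\R\Bigl(\frac{\sin\pi R(\tau-\om)}{\pi(\tau-\om)}\Bigr)^2d\sig_f(\tau).
$$
The integrand is at least $4R^2/\pi^2$ on $B_{1/(2R)}(\om)$, which gives (i). It is at most $R^2$ everywhere, which gives (ii) for $\gam=0$. For $0<\gam<2$ it is at most $\min\{R,|\tau-\om|^{-1}\}^2\le R^{2-\gam}|\tau-\om|^{-\gam}$. If $\gam<\ud(\sig_f,\om)$, then $\sig_f(B_r(\om))=O(r^{\gam'})$ for some $\gam'>\gam$, and therefore
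\[
\int_\R\frac{d\sig_f(\tau)}{|\tau-\om|^{\gam}}\le\sig_f(\R)+\sum_{k\ge0}2^{(k+1)\gam}\sig_f(B_{2^{-k}}(\om))<\infty .\qedhere
\]
\end{proof}

\section{Proof of the theorems}\label{sec-proof}

We assume (A1$'$) and (A2). Until Section~\ref{sec-rest}, the function $f$ is cylindrical of level $0$. For a sequence of numbers $v_n\ge0$ put
$$
\gr(v_n)=\limsup_{n\to\infty}\frac1n\log\max\{v_n,1\}.
$$
This growth rate does not increase if we shift the index by one, multiply $v_n$ by $e^{o(n)}$, or pass to partial sums.

\subsection{Tiles}
For $y=(x,t)$ let $t_0=-t$ and $t_{j+1}=t_j+s_{x_j}$, $j\in\Z$. These are the times at which the orbit of $y$ crosses the base. An \emph{$n$-tile of $y$ of type $b$} is an interval $[t_j,t_k]$, labelled by $b$, such that $x_j\ldots x_{k-1}=\zeta^{[n]}(b)$. Different $n$-tiles are allowed to overlap. For $n\ge1$, such a tile splits into $(n-1)$-tiles, its \emph{children}, whose types spell $\zeta_n(b)$. The lengths of $n$-tiles lie between
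$$
L_n^-=\min_bs_b^{(n)}\qquad\text{and}\qquad L_n^+=\max_bs_b^{(n)}.
$$

Every sufficiently long subword of $x$ lies in some $\zeta^{[N]}(b)$ with $N\ge n$, and this word is a concatenation of words $\zeta^{[n]}(c)$. So every bounded interval is covered by consecutive $n$-tiles of $y$. In particular, an interval of length at most $L_n^-$ is covered by two adjacent $n$-tiles, and an interval of length $2L_n^+$ contains an $n$-tile.

\begin{lemma}\label{lem-tiles}
We have $L_n^\pm=e^{\lam n+o(n)}$. Moreover, there are numbers $R_n=e^{\lam n+o(n)}$ such that every $y$ has $n$-tiles of all types inside $[0,R_n]$.
\end{lemma}

\begin{proof}
The claim about $L_n^+$ is (A2), since $L_n^+$ is comparable to $\|\Sf^{[n]}\|$. Suppose that $\bq$ occurs in $\zeta_{k+1}\ldots\zeta_N$. No $\Sf_j$ has a zero row or column, so $\Sf_{k+1}\cdots\Sf_N$ has only positive entries. Hence every word $\zeta^{[N]}(b)$ contains every word $\zeta^{[k]}(c)$.

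By (A1$'$), this applies to $N=n$ and some $k=n-o(n)$, which gives $L_k^+\le L_n^-\le L_n^+$. It also applies to $k=n$ and some $N=n+o(n)$, and then we may take $R_n=2L_N^+$.
\end{proof}

\subsection{Twisted ergodic integrals and the spectral cocycle}
Let $\xi$ and $\vec z$ be as in \eqref{chi}. Put $\vec z_0=\vec z$ and $\vec z_n=\Cc_\ba(\xi,n)\vec z$, so that $\gr(\|\vec z_n\|_\infty)=\max\{\chi,0\}$.

\begin{lemma}\label{lem-shape}
There are curves $G_{n,b}:[0,s_b^{(n)}]\to\C$ such that, whenever $[p,p+s_b^{(n)}]$ is an $n$-tile of type $b$ of a point $y$,
\begin{equation}\label{shape}
F_y(p+t)=F_y(p)+e^{-2\pi i\om p}\,G_{n,b}(t),\qquad0\le t\le s_b^{(n)}.
\end{equation}
The curve $G_{n,b}$ starts at $0$ and ends at $(\vec z_n)_b$.
\end{lemma}

\begin{proof}
On such a tile, $t\mapsto f(h_{p+t}y)$ is the concatenation of the profiles $\psi_a$ along the word $\zeta^{[n]}(b)$. It does not depend on $y$ or $p$, and \eqref{shape} follows. The curve $G_{0,b}$ ends at $\widehat\psi_b(\om)$. Let $n\ge1$ and $\zeta_n(b)=u_1\ldots u_k$. Adding the increments over the children and using induction, we find that $G_{n,b}$ ends at
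$$
\sum_{j=1}^k\exp\Bigl(-2\pi i\om\bigl(s^{(n-1)}_{u_1}+\cdots+s^{(n-1)}_{u_{j-1}}\bigr)\Bigr)(\vec z_{n-1})_{u_j}.
$$
This is $(\vec z_n)_b$ by \eqref{matrix}, because $\om\vec s^{\,(n-1)}=(\Sf^{[n-1]})^t\xi$ modulo $\Z^m$.
\end{proof}

Thus the arcs of the curves $F_y$ over $n$-tiles of type $b$ are all rigid copies of $G_{n,b}$. Let $D_n$ be the largest diameter of the curves $G_{n,b}$, $b\in\Ak$, and put
$$
\delta=\gr(D_n).
$$

\subsection{The telescoping lemma}
We mark each tile $I$ of each point $y$ by a complex number $c(I)$, following one of two rules:
$$
c(I)=F_y(\min I)\qquad\text{or}\qquad c(I)=\frac1{|I|}\int_IF_y(t)\,dt .
$$
Let $J$ be a child of an $n$-tile $I$. By \eqref{shape}, under either rule the distance $|c(I)-c(J)|$ depends only on $n$, the type of $I$, and the position of $J$ in $I$. Let $\Delta_n$ be the largest of these finitely many distances.

\begin{lemma}\label{lem-tele}
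Under either rule, $\delta\le\gr(\Delta_n)$.
\end{lemma}

\begin{proof}
Given a point $t$ of an $n$-tile $I$, choose tiles $I=I_n\supset\cdots\supset I_0\ni t$, each a child of the preceding one. The mark $c(I_0)$ lies in the convex hull of $F_y(I_0)$, so $|F_y(t)-c(I_0)|\le D_0$. Hence
$$
|F_y(t)-c(I)|\le D_0+\Delta_1+\cdots+\Delta_n .
$$
Tiles of all types occur, so $D_n$ is at most twice the right-hand side.
\end{proof}

Apply the lemma with the first rule. Then $c(J)-c(I)$ is the sum of the increments of $F_y$ over the children of $I$ that precede $J$. There are at most $L_n^+/L_{n-1}^-=e^{o(n)}$ of them, and each increment has modulus at most $\|\vec z_{n-1}\|_\infty$ by Lemma~\ref{lem-shape}. So $\delta\le\gr(\|\vec z_n\|_\infty)$. Conversely, $\|\vec z_n\|_\infty\le D_n$, since a chord is no longer than the diameter. Therefore
\begin{equation}\label{delta}
\delta=\max\{\chi,0\}.
\end{equation}
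It remains to show that $d:=\min\{\ud(\sig_f,\om),2\}$ equals $2-2\delta/\lam$.

\subsection{Proof of the lower bound in Theorem~\ref{th-adic}}
For large $R$ choose $n$ with $L_{n-1}^-<R\le L_n^-$. Then $\log R=\lam n+o(n)$ by Lemma~\ref{lem-tiles}. For every $y$, two adjacent $n$-tiles cover $[0,R]$, so $|F_y(R)|\le2D_n$. By Lemma~\ref{lem-spec}(i),
$$
\sig_f(B_{1/(2R)}(\om))\le\pi^2R^{-2}D_n^2\le R^{-2+2\delta/\lam+o(1)}.
$$
Since $\delta\ge0$, this gives $d\ge2-2\delta/\lam$. \qed

\subsection{Proof of the upper bound in Theorem~\ref{th-adic}}
Now use the second rule. By Lemma~\ref{lem-tiles}, \emph{every} point $y$ has an $n$-tile $I\subset[0,R_n]$ with a child $J$ such that $|c(I)-c(J)|=\Delta_n$. So, for every $y$,
\begin{align*}
\Delta_n&=\Bigl|\frac1{|I|\,|J|}\int_I\int_J\bigl(F_y(t)-F_y(u)\bigr)\,du\,dt\Bigr|\\
&\le\frac1{L_n^-L_{n-1}^-}\int_0^{R_n}\!\!\int_0^{R_n}|F_y(t)-F_y(u)|\,du\,dt .
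\end{align*}
Let $\gam=0$ or $0<\gam<d$. Integrating in $y$ and using \eqref{incr} and Lemma~\ref{lem-spec}(ii), we get
$$
\Delta_n\le\frac{R_n^2}{L_n^-L_{n-1}^-}\cdot CR_n^{1-\gam/2}=e^{(1-\gam/2)\lam n+o(n)}.
$$
Lemma~\ref{lem-tele} gives $\delta\le(1-\gam/2)\lam$, that is, $\gam\le2-2\delta/\lam$. The supremum of the admissible $\gam$ is $d$, so $d\le2-2\delta/\lam$. In view of \eqref{delta}, Theorem~\ref{th-adic} is proved for level $0$. \qed

\subsection{Higher levels and translation flows}\label{sec-rest}

\begin{proof}[Proof of Theorem~\ref{th-adic} for $\ell\ge1$]
The sequence $\ba^{(\ell)}$ satisfies (A1$'$). Substitutions do not shorten words, so for $n>\ell$,
$$
\|\Sf_{\ell+1}\cdots\Sf_n\|\le\|\Sf^{[n]}\|\le\|\Sf^{[\ell]}\|\,\|\Sf_{\ell+1}\cdots\Sf_n\|.
$$
Hence (A2) for $\ba$ is equivalent to (A2) for $\ba^{(\ell)}$, with the same $\lam$. (The latter is condition (A2-$\ell$) of \cite{BS}.) The continuous map
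$$
P:\Xx_{\ba^{(\ell)}}^{\vec s^{\,(\ell)}}\to\Xx_\ba^{\vec s},\qquad P(x,t)=h_t\bigl(\zeta^{[\ell]}(x),0\bigr),
$$
intertwines the two flows. By unique ergodicity it is measure-preserving, so $\sig_f=\sig_{f\circ P}$. By \eqref{cyl}, the function $f\circ P$ is cylindrical of level $0$ with the same profiles as $f$, and its exponent is the number $\chi$ in \eqref{chi}. The case of level $0$ now applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-flow}]
By (C1), (C3) and the ergodic theorem, the block $\bq$ occurs in $\Prob_+$-almost every $\ba$ with a frequency $p>0$. Its $k$-th occurrence is then at a position $n_k\sim k/p$, which gives (A1$'$).

The limit in (A2) exists and is finite almost surely, as recalled in Section~\ref{sec-coding}. To see that it is positive, note that $\zeta_1\ldots\zeta_n$ contains at least $(p+o(1))\,n/|\bq|$ disjoint copies of $\bq$. Each copy multiplies $\min_b|\zeta^{[k]}(b)|$ by at least $m$, and no substitution decreases this minimum. Hence $\lam\ge p\log m/|\bq|>0$. So Theorem~\ref{th-adic} applies to the symbolic model of $\nu$-almost every surface.
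\end{proof}

\end{document}
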